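# Stable log maps, seen away from the special points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth complex variety $X$ with a simple normal crossings divisor $D$, Farajzadeh-Tehrani and Swaminathan identified basic algebraic log maps to $(X,D)$ with symplectic log maps, in a fine and in a fine saturated version. We give a short proof of both results. We restrict a log map to the complement of the nodes and marked points, and decide by one local computation which restrictions extend.

## 1. Introduction

Fix a smooth complex variety $X$ and a simple normal crossings divisor $D=D_1\cup\dots\cup D_r$ in it. When smooth curves in $X$ with fixed tangency along $D$ degenerate, components of the limit may fall into $D$, and extra structure is needed to remember the tangency. Algebraic geometry supplies it through log structures [GS13, Che14, AC14]. Symplectic topology supplies it through meromorphic sections of normal bundles [FT22]. Farajzadeh-Tehrani and Swaminathan [FTS25] proved that the two approaches give the same objects, once saturation is taken into account.

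This article gives a simpler proof of their theorems. Beyond the definitions of log geometry, it uses the local form of a versal deformation of a nodal curve and two textbook facts about monoids.

### 1.1. Main results

Write $X^\dagger$ for $X$ with the divisorial log structure of $D$. The following notions are defined precisely in Section 4.

**1.1.1. Algebraic log maps.** An algebraic log map is a log morphism to $X^\dagger$ from a log curve over a log point. It is *fine*, or *fine saturated* (*fs*), if the log point is. The universal objects of these two kinds are called *fine-basic* and *fs-basic*.

**1.1.2. Symplectic log maps.** A symplectic log map is a prestable map $(C,\mathbf x,f)$ with contact orders $\mu$ at the marked points and at the branches of the nodes. Two systems of equations are required to be solvable. One is linear and is recorded by a monoid $Q_\mu$. The other asks that leading terms of meromorphic sections match at the nodes. A *saturation datum* is a certain equivalence class of solutions of the second system. A symplectic log map with a chosen saturation datum is called *saturated*.

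**1.1.3. Comparison.** The following are the main results of [FTS25].

**Theorem A** (Theorem 4.3.1). *The contact orders of a fine algebraic log map to $X^\dagger$ make its underlying prestable map into a symplectic log map. Every symplectic log map arises in this way from a fine-basic algebraic log map, which is unique up to unique isomorphism.*

**Theorem B** (Theorem 4.4.2 and Remark 4.4.3). *An fs algebraic log map also determines a saturation datum. Every saturated symplectic log map arises from an fs-basic algebraic log map, which is unique up to unique isomorphism. The fs-basic log maps are the basic log maps of* [GS13].

**Corollary C** (Corollary 4.4.4). *The forgetful map from fs-basic algebraic log maps to symplectic log maps is surjective. Its fibre over $(C,\mathbf x,f,\mu)$ has $|(Q_\mu^{\rm gp})_{\rm tor}|$ elements, which is the number predicted by* [FT22, Equation (5.15)].

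**1.1.4. Ingredients of the proof.** There are three steps.

- **Splitting the base.** The log structure of a log point can be written as $\mathbb C^\times\times P$. Away from the special points, a section of the log structure of a log curve is then a monomial $g\,t^\delta$, with $g$ an invertible function and $\delta\in P$.
- **Extending monomials.** A monomial extends across a special point in at most one way. Lemma 3.2.3 says when it extends, and the conditions are the two systems of equations in 1.1.2.
- **Writing down the universal objects.** An algebraic log map is therefore a homomorphism $\psi:Q_\mu\to P$ together with a solution of the matching equations. Taking $\psi$ to be the identity proves Theorem A. Taking $\psi$ to be the map to the saturation of $Q_\mu$ modulo torsion proves Theorem B.

### 1.2. Relation to earlier work

The statements and definitions, including that of a saturation datum, are those of [FTS25]. The proof there encodes log structures by systems of line bundles, using Artin cones and descent. It computes this system on a log curve, develops presentations of such systems to construct the basic log point, and treats saturation by a further categorical argument. None of these steps is needed here. Splittings and the charts at a node also occur in [FTS25]. The simplification comes from splitting at the outset and working with sections of the log structure itself.

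The local models of log curves are due to F. Kato [Kat00]. The notation $g\,t^\delta$, and the habit of treating such expressions as functions, come from Parker's exploded manifolds [Par12]. Meromorphic sections are extracted from log maps in [CC16]. The closest precedent for our method is [CGHMS22], where a splitting of the base turns a logarithmic differential into a twisted differential with prong-matchings. Universal log maps were constructed in [GS13, Che14, AC14] and, for fine log structures in general, in [Wis16]. Log enhancements of maps to a degeneration are counted in [ACGS20]. We do not use these existence or counting theorems.

### 1.3. Structure of the article

Section 2 recalls monoids, log points and log morphisms to $X^\dagger$. Section 3 proves the extension lemma. Section 4 defines the two kinds of log maps and compares them.

### 1.4. Conventions

We work over $\mathbb C$. Log structures, stalks and local rings are taken in the étale topology, and $\alpha$ denotes the structure map of a log structure.

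As in [FTS25, Section 6], morphisms between lifts of a given prestable map are the identity on the curve, and fibres are counted accordingly; see Remark 4.4.5. For both kinds of log maps, *stable* means that the underlying prestable map is stable. Neither stability nor projectivity of $X$ is used.

## 2. Log geometry background

### 2.1. Monoids

A monoid $P$ is *fine* if it is finitely generated and embeds in its group $P^{\rm gp}$. It is *sharp* if $0$ is its only unit. It is *saturated* if it embeds in $P^{\rm gp}$ and contains every element of $P^{\rm gp}$ that has a positive multiple in $P$. A homomorphism $\phi$ to a sharp monoid is called *local* here if $\phi^{-1}(0)=\{0\}$.

We use two standard facts [Ogu18, I.2.2].

- **(M1)** A sharp fine monoid has a local homomorphism to $\mathbb N$.
- **(M2)** The saturation of a fine monoid is fine (Gordan's lemma).

If $P$ is sharp and saturated, then $P^{\rm gp}$ is torsion-free, since a torsion element is a unit of $P$.

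### 2.2. Log points

A *log point* is $S=\operatorname{Spec}\mathbb C$ with a fine log structure $M$. It is *fs* if the sharp fine monoid $\overline M=M/\mathbb C^\times$ is saturated.

For a sharp fine monoid $P$, let $S_P$ be the log point with $M=\mathbb C^\times\times P$. We write its elements as $c\,t^p$. The map $\alpha$ sends $c\,t^p$ to $c$ if $p=0$, and to $0$ otherwise.

**Lemma 2.2.1.**

1. *Every log point has a splitting, that is, an isomorphism with $S_{\overline M}$ inducing the identity on $\overline M$.*
2. *The log morphisms $S_{P'}\to S_P$ are given by*
$$c\,t^p\longmapsto c\,\chi(p)\,t^{\phi(p)},$$
*where $\phi:P\to P'$ is a local homomorphism and $\chi:P\to\mathbb C^\times$ is any homomorphism. The morphism $(\phi,\chi)$ is invertible if and only if $\phi$ is.*

*Proof.* (1) Since $\mathbb C^\times$ is divisible, its identity map extends to a homomorphism $c:M^{\rm gp}\to\mathbb C^\times$. Then $m\mapsto c(m)\,t^{\overline m}$ is a splitting.

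(2) A map of log structures on $S$ is a homomorphism that fixes $\mathbb C^\times$ and sends non-units to non-units. ∎

### 2.3. Log morphisms to $X^\dagger$

**Lemma 2.3.1.** *Let $(Y,M_Y)$ be a log scheme and $f:Y\to X$ a morphism. A lift of $f$ to a log morphism to $X^\dagger$ amounts to the following rule. To each local equation $h$ of each $D_j$, on a Zariski open set $U$, it assigns a section $f^\flat(h)\in M_Y(f^{-1}U)$, compatibly with restriction, so that*

- **(L1)** $f^\flat(uh)=f^*u\cdot f^\flat(h)$ *for every unit $u$;*
- **(L2)** $\alpha(f^\flat(h))=f^*h$.

*Proof.* Local equations $h_1,\dots,h_r$ on $U$ define a chart of $X^\dagger$ by the free monoid $\mathbb N^r$. So a lift over $f^{-1}U$ is an arbitrary choice of sections $f^\flat(h_1),\dots,f^\flat(h_r)$ satisfying (L2). Condition (L1) says that these local lifts agree on overlaps. ∎

## 3. Log curves

### 3.1. Prestable curves

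**Notation 3.1.1.** Let $(C,\mathbf x)$ be a connected projective nodal curve with distinct smooth marked points $x_i$. Let $\pi:C\to S$ be the projection. Let $\iota:C^\circ\hookrightarrow C$ be the complement of the *special points*, that is, of the nodes and marked points.

The vertices $v$ of the dual graph index the connected components $C_v^\circ$ of $C^\circ$ and their smooth completions $\tilde C_v$. The edges $e\in E$ index the nodes $y_e$. An oriented edge $\vec e:v\to v'$ and its reverse $-\vec e$ index the points $y_{\vec e}\in\tilde C_v$ and $y_{-\vec e}\in\tilde C_{v'}$ over $y_e$. We allow $v=v'$. Let $T_{\vec e}$ be the tangent line at $y_{\vec e}$, and put $\Lambda_e=T_{\vec e}\otimes T_{-\vec e}$.

Let $L$ be a line bundle on $C$ and $\zeta$ a nowhere vanishing section of $L|_{C^\circ}$. Viewed as a rational section on the curves $\tilde C_v$, it has orders $\operatorname{ord}_i\zeta$ at $x_i$ and $\operatorname{ord}_{\vec e}\zeta$ at $y_{\vec e}$. If $k=\operatorname{ord}_{\vec e}\zeta$, its *leading term* is
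$$\operatorname{lt}_{\vec e}\zeta=(z^{-k}\zeta)(y_{\vec e})\otimes(dz)^{k}\in L|_{y_e}\otimes T_{\vec e}^{-k}.$$
This does not depend on the local coordinate $z$.

### 3.2. Log curves over log points

The stack of prestable curves carries the divisorial log structure of the locus of singular curves. The universal curve carries that of the singular fibres and the marked sections. Restricting to $(C,\mathbf x)$ gives log structures $M_S^{\rm can}$ and $M_C^{\rm can}$, with a map $\pi^*M_S^{\rm can}\to M_C^{\rm can}$.

**Definition 3.2.1.** A *log curve* over a log point $(S,M)$, with underlying curve $(C,\mathbf x)$, is a map of log structures $M_S^{\rm can}\to M$. Its log structure $M_C$ is the pushout of log structures
$$\pi^*M\longleftarrow\pi^*M_S^{\rm can}\longrightarrow M_C^{\rm can}.$$

This is the definition of [FTS25, §5.3]. Over fs log points it is equivalent to the definition by log smoothness [Kat00], [GS13, Appendix A].

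**Discussion 3.2.2.** Recall the local form of a versal deformation $\mathcal C\to B$ of $(C,\mathbf x)$; see [DM69, §1] and [Sta, Tag 0CBY]. The base is smooth. Étale locally it has functions $\tau_e$, forming part of a coordinate system, such that near $y_e$ the family is étale over $\{zw=\tau_e\}\subset\mathbb A^2\times B$. Elsewhere the family is smooth over $B$. Fix such coordinates.

It follows that $M_S^{\rm can}$ has the chart $\mathbb N^E$ with generators $\tau_e$. A chart for $M_C^{\rm can}$ is obtained by adjoining to it

- nothing, on $C^\circ$;
- one free generator $Z$ at a marked point, where $\alpha(Z)=z$ is a local coordinate;
- generators $Z,W$ with $ZW=\tau_e$ at the node $y_e$, where $\alpha(Z)=z$ and $\alpha(W)=w$.

A log curve over $S_P$ is thus an assignment $\tau_e\mapsto\lambda_e t^{\rho_e}$, with arbitrary $\lambda_e\in\mathbb C^\times$ and $\rho_e\neq0$. Putting $\theta_e=\lambda_e\,\partial_z\otimes\partial_w$, we identify log curves over $S_P$ with collections
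$$\rho_e\in P\setminus\{0\},\qquad\theta_e\in\Lambda_e\setminus\{0\}\qquad(e\in E).$$

On $C^\circ$ we have $M_C=\pi^*M=\mathcal O^\times\times P$. Its sections are *monomials* $g\,t^\delta$, where $g$ is an invertible function and $\delta$ is a locally constant $P$-valued function. The function $\alpha(g\,t^\delta)$ equals $g$ where $\delta=0$, and vanishes elsewhere.

Pullback along a morphism $(\phi,\chi)$ of log points acts by
$$(\rho_e,\theta_e)\mapsto\big(\phi(\rho_e),\,\chi(\rho_e)\theta_e\big),\qquad g\,t^\delta\mapsto\chi(\delta)\,g\,t^{\phi(\delta)}.\tag{1}$$

A germ $g\,t^\delta$ of $\iota_*(\mathcal O^\times\times P)$ at a special point consists, for each branch, of a nonzero element of the fraction field of its local ring and an element of $P$. We write $\delta_{\vec e}$ for the value of $\delta$ on the branch through $y_{\vec e}$.

**Lemma 3.2.3** (Extension lemma). *The restriction map $M_C\to\iota_*(\mathcal O^\times\times P)$ is injective. A germ $g\,t^\delta$ at $x_i$ lies in its image if and only if $\operatorname{ord}_i g\ge0$. A germ at $y_e$ lies in its image if and only if, with $k=\operatorname{ord}_{\vec e}\,g$,*
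$$\operatorname{ord}_{-\vec e}\,g=-k,\qquad\delta_{-\vec e}=\delta_{\vec e}+k\rho_e\ \text{ in }P^{\rm gp},\qquad\operatorname{lt}_{-\vec e}\,g=\operatorname{lt}_{\vec e}\,g\otimes\theta_e^{\,k}.\tag{2}$$

*Proof.* At each node, divide $\tau_e$, $Z$ and $z$ by $\lambda_e$. This does not change $\theta_e$, and it reduces us to the case where all $\lambda_e=1$. The map $M_S^{\rm can}\to M$ is then induced by a map of charts $\mathbb N^E\to P$. Passing to the associated log structure is a left adjoint, so it preserves pushouts. Hence $M_C$ has the charts listed above, with $P$ in place of $\mathbb N^E$ and $t^{\rho_e}$ in place of $\tau_e$. We need only examine stalks at special points.

*Marked point.* Every germ of $M_C$ has the form $u\,t^pZ^k$, with $u$ a unit, $p\in P$ and $k\ge0$. It restricts to $uz^k\,t^p$. The restriction determines $(u,p,k)$, and the monomials obtained are exactly those with $\operatorname{ord}_i g\ge0$.

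*Node.* The conditions (2) are unchanged when $\vec e$ is reversed, so let $\vec e$ be the branch with coordinate $z$. Since $ZW=t^{\rho_e}$, every germ of $M_C$ has the form $u\,t^pZ^k$ or $u\,t^pW^k$, with $k\ge0$.

On the punctured $z$-branch, $Z$ is the unit $z$. On the punctured $w$-branch, $W$ is the unit $w$, so $Z=w^{-1}t^{\rho_e}$. Restriction to the two branches is therefore given by
$$u\,t^pZ^k\longmapsto\big(uz^k\,t^p,\ \ uw^{-k}\,t^{p+k\rho_e}\big).$$
A unit $u$ at the node is the same as a pair of units on the two branches with equal values at the node. So the restriction determines $(u,p,k)$. As $\theta_e=\partial_z\otimes\partial_w$, the pairs obtained are exactly the solutions of (2) with $\operatorname{ord}_{\vec e}\,g\ge0$.

By symmetry, the germs $u\,t^pW^k$ map bijectively to the solutions with $\operatorname{ord}_{\vec e}\,g\le0$. In order zero, both families consist of the same germs $u\,t^p$. ∎

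**Remark 3.2.4.** Applying (2) to any germ of $M_C$ with $k=1$ recovers $\rho_e$ and $\theta_e$ from the map $\pi^*M\to M_C$. So they do not depend on the versal family or its coordinates. The lemma also shows that $M_C$ is integral. Since it has finitely generated charts, it is fine.

## 4. Log maps

**Notation 4.0.1.** Fix a prestable map $(C,\mathbf x,f)$, that is, a curve as in Notation 3.1.1 and a morphism $f:C\to X$. Let $L_j=f^*\mathcal O_X(D_j)$, and let $s_j$ be the pullback of the canonical section. Put
$$I_v=\{j: f(C_v^\circ)\subset D_j\}=\{j:s_j|_{C_v^\circ}=0\}.$$
A local equation $h$ of $D_j$ generates $\mathcal O_X(-D_j)$. It therefore gives a local trivialization $\langle h,\cdot\,\rangle$ of $L_j$, and $\langle h,s_j\rangle=f^*h$.

### 4.1. Symplectic log maps

A *contact datum* $\mu$ consists of integers $\mu_{i,j}\ge0$ and $\mu_{\vec e,j}$ with $\mu_{-\vec e,j}=-\mu_{\vec e,j}$.

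**Definition 4.1.1.** Consider the abelian group with generators $m_e$, $m_{v,j}$ and relations
$$m_{v,j}=0\quad(j\notin I_v),\qquad m_{v',j}=m_{v,j}+\mu_{\vec e,j}\,m_e\quad(\vec e:v\to v').\tag{3}$$
Let $Q=Q_\mu$ be the submonoid generated by the $m_e$ and by the $m_{v,j}$ with $j\in I_v$. We call these the *reduced generators*. A homomorphism from $Q$ to a sharp monoid is *positive* if it is nonzero on every reduced generator.

A homomorphism from $Q$ to an integral monoid $P$ is the same as a solution of (3) in $P$, with the equations read in $P^{\rm gp}$. A positive homomorphism is local, because a nonempty sum of nonzero elements of a sharp monoid is nonzero.

**Definition 4.1.2.** A *matching* for $\mu$ is a collection $a=(\zeta_j,\theta_e)$ of nowhere vanishing sections $\zeta_j$ of $L_j|_{C^\circ}$ and nonzero vectors $\theta_e\in\Lambda_e$ such that

- **(S1)** $\operatorname{ord}_i\zeta_j=\mu_{i,j}$ and $\operatorname{ord}_{\vec e}\,\zeta_j=\mu_{\vec e,j}$;
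- **(S2)** $\zeta_j=s_j$ on $C_v^\circ$ whenever $j\notin I_v$;
- **(S3)** $\operatorname{lt}_{-\vec e}\,\zeta_j=\operatorname{lt}_{\vec e}\,\zeta_j\otimes\theta_e^{\,\mu_{\vec e,j}}$.

The tuple $(C,\mathbf x,f,\mu)$ is a *symplectic log map* if $\mu$ has a matching and there is a positive homomorphism $Q\to\mathbb R_{\ge0}$.

**Remark 4.1.3.** This is the definition of [FTS25, §6.2], where $\zeta_j|_{C_v^\circ}$ is written as a trivialization $\sigma_{v,j}$ of the pullback of $L_j$ to $\tilde C_v$, twisted by minus the divisor in (S1). The "local realizability" required there is the existence of sections satisfying (S1) and (S2). To recover the language of [FT22], identify $\mathcal O_X(D_j)|_{D_j}$ with the normal bundle and choose coordinates with $\theta_e=\partial_z\otimes\partial_w$. Then (S3) says that the lowest Laurent coefficients on the two branches agree.

A character $\gamma\in\operatorname{Hom}(Q,\mathbb C^\times)=\operatorname{Hom}(Q^{\rm gp},\mathbb C^\times)$ acts on matchings. It multiplies $\zeta_j|_{C_v^\circ}$ by $\gamma(m_{v,j})$ and $\theta_e$ by $\gamma(m_e)$.

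**Lemma 4.1.4.** *For matchings $a,b$ for $\mu$, exactly one character takes $a$ to $b$. We denote it by $b/a$.*

*Proof.* Rational sections on $\tilde C_v$ with the same divisor are proportional. So $b$ is obtained by rescaling $a$ by unique constants $c_{v,j},c_e\in\mathbb C^\times$. A rescaling preserves (S2) and (S3) exactly when $c_{v,j}=1$ for $j\notin I_v$ and $c_{v',j}=c_{v,j}\,c_e^{\mu_{\vec e,j}}$. These are the relations (3). ∎

### 4.2. Algebraic log maps

**Definition 4.2.1.** An *algebraic log map* $F$ over $(C,\mathbf x,f)$ consists of a log point, a log curve over it with underlying curve $(C,\mathbf x)$, and a lift of $f$ to a log morphism $(C,M_C)\to X^\dagger$. A *morphism* $F'\to F$ is a morphism of log points along which $F$ pulls back to $F'$.

**Proposition 4.2.2.** *Algebraic log maps over $(C,\mathbf x,f)$ with base $S_P$ correspond bijectively to triples $(\mu,\psi,a)$, where $\mu$ is a contact datum, $\psi:Q_\mu\to P$ is a positive homomorphism, and $a$ is a matching for $\mu$. Pullback along $(\phi,\chi)$ is given by*
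$$(\mu,\psi,a)\longmapsto\big(\mu,\ \phi\circ\psi,\ (\chi\circ\psi)\cdot a\big).$$

*Proof.* Fix a log curve $(\rho_e,\theta_e)$ over $S_P$. We list the rules $f^\flat$ of Lemma 2.3.1.

Over $C^\circ$, write $f^\flat(h)=g_h\,t^{\delta_h}$ for a local equation $h$ of $D_j$. Condition (L1) says that $\delta_{uh}=\delta_h$ and $g_{uh}=f^*u\cdot g_h$. That is, the $\delta_h$ glue to a locally constant function, and the $g_h$ glue to a section of $L_j$. So the rules over $C^\circ$ that satisfy (L1) are exactly
$$f^\flat(h)=\langle h,\zeta_j\rangle\,t^{\delta_{v,j}}\quad\text{on }C_v^\circ,$$
for unique elements $\delta_{v,j}\in P$ and nowhere vanishing sections $\zeta_j$ of $L_j|_{C^\circ}$. Define integers $\mu_{i,j}$ and $\mu_{\vec e,j}$ by (S1).

By the injectivity in Lemma 3.2.3, such a rule has at most one extension to $C$, and an extension still satisfies (L1) and is compatible with restriction. By the rest of that lemma, the extension exists if and only if $\mu$ is a contact datum, (S3) holds, and
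$$\delta_{v',j}=\delta_{v,j}+\mu_{\vec e,j}\,\rho_e\quad\text{for all }\vec e:v\to v'\text{ and all }j.\tag{4}$$

Since $C$ is reduced, (L2) can be tested on $C^\circ$. On $C_v^\circ$ it says that $s_j=\zeta_j$ if $\delta_{v,j}=0$, and that $s_j=0$ otherwise. This is equivalent to (S2) together with
$$\delta_{v,j}=0\iff j\notin I_v.\tag{5}$$

Now let the log curve vary. Conditions (4), (5) and $\rho_e\ne0$ say exactly that $m_{v,j}\mapsto\delta_{v,j}$, $m_e\mapsto\rho_e$ defines a positive homomorphism $\psi$. Conditions (S1)–(S3) say that $a=(\zeta_j,\theta_e)$ is a matching. The formula for pullback follows from (1). ∎

By Lemma 2.2.1, every algebraic log map $F$ is described by a triple once its base is split. Two splittings differ by a morphism $(\mathrm{id},\chi)$. So the contact datum $\mu$ and the homomorphism $\operatorname{Trop}(F):=\psi:Q_\mu\to\overline M$ depend only on $F$, and morphisms preserve $\mu$.

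**Definition 4.2.3.** Let $\mathfrak M_\mu$ be the category of algebraic log maps over $(C,\mathbf x,f)$ with contact datum $\mu$. Its final objects are called *fine-basic*.

Write $F(P,\psi,a)$ for the object of $\mathfrak M_\mu$ given by Proposition 4.2.2. By that proposition and Lemma 4.1.4, a morphism $F(P',\psi',a')\to F(P,\psi,a)$ is a pair $(\phi,\chi)$, with $\phi:P\to P'$ local and $\chi:P\to\mathbb C^\times$, such that
$$\phi\circ\psi=\psi',\qquad\chi\circ\psi=a'/a.\tag{6}$$
It is an isomorphism if and only if $\phi$ is. Both comparison theorems follow by solving (6).

### 4.3. Comparison in the fine case

**Theorem 4.3.1.** *The category $\mathfrak M_\mu$ is nonempty if and only if $(C,\mathbf x,f,\mu)$ is a symplectic log map. In that case it has a final object, and $F$ is final if and only if $\operatorname{Trop}(F)$ is an isomorphism.*

*Proof.* Given an object $F(P,\psi,a)$, compose $\psi$ with a local homomorphism $P\to\mathbb N$ from (M1). The result is positive, and $a$ is a matching. So $(C,\mathbf x,f,\mu)$ is a symplectic log map.

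Conversely, suppose there are a matching $a$ and a positive homomorphism $Q\to\mathbb R_{\ge0}$. Then no nonempty sum of reduced generators is zero. Hence $Q$ is sharp, $\mathrm{id}_Q$ is positive, and $F(Q,\mathrm{id}_Q,a)$ is an object of $\mathfrak M_\mu$.

By (6), every $F(P,\psi,b)$ has exactly one morphism to this object, namely $(\phi,\chi)=(\psi,b/a)$. So $F(Q,\mathrm{id}_Q,a)$ is final. The object $F(P,\psi,b)$ is final exactly when this morphism is invertible, that is, when $\psi$ is. ∎

Final objects are unique up to unique isomorphism, so this proves Theorem A.

### 4.4. Comparison in the fine saturated case

Let $(C,\mathbf x,f,\mu)$ be a symplectic log map, and let $Q^{\rm gp}_{\rm tor}$ be the torsion subgroup of $Q^{\rm gp}$.

**Definition 4.4.1.** Two matchings $a,b$ are *equivalent* if $b/a$ is trivial on $Q^{\rm gp}_{\rm tor}$. A *saturation datum* is an equivalence class $\eta$ of matchings.

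If $F=F(P,\psi,a)$ is fs, then $P^{\rm gp}$ is torsion-free, so every character $\chi\circ\psi$ is trivial on $Q^{\rm gp}_{\rm tor}$. By (6), the class of $a$ is therefore independent of the splitting and is preserved by morphisms of fs log maps. This class is the *saturation datum of $F$*, as in [FTS25, §6.5]. Let $\mathfrak M^{\rm fs}_{\mu,\eta}\subset\mathfrak M_\mu$ be the full subcategory of fs log maps with saturation datum $\eta$. Its final objects are called *fs-basic*.

Let $Q^{\rm fs}$ be the saturation of the image of $Q$ in the lattice $Q^{\rm gp}/Q^{\rm gp}_{\rm tor}$. It is fs by (M2), and its group is this lattice. Let $\kappa:Q\to Q^{\rm fs}$ be the natural map.

**Theorem 4.4.2.** *For every saturation datum $\eta$, the category $\mathfrak M^{\rm fs}_{\mu,\eta}$ has a final object. An object $F$ is final if and only if $\operatorname{Trop}(F)$ induces an isomorphism $Q^{\rm fs}\to\overline M$.*

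*Proof.* We first show that a positive homomorphism $\psi:Q\to P$ to a sharp saturated monoid equals $\phi\circ\kappa$ for a unique $\phi:Q^{\rm fs}\to P$, and that $\phi$ is local. As $P^{\rm gp}$ is torsion-free, $\psi$ induces a unique homomorphism $\phi:Q^{\rm gp}/Q^{\rm gp}_{\rm tor}\to P^{\rm gp}$. For $0\ne q\in Q^{\rm fs}$, write $nq=\kappa(q')$ with $n\ge1$ and $q'\in Q$. Then $q'\neq0$, so $n\phi(q)=\psi(q')$ is a nonzero element of $P$. Hence so is $\phi(q)$.

Applying this to a positive homomorphism $Q\to\mathbb R_{\ge0}$ shows that $Q^{\rm fs}$ is sharp and $\kappa$ is positive. Choose $a\in\eta$. Then $F(Q^{\rm fs},\kappa,a)$ is an object of $\mathfrak M^{\rm fs}_{\mu,\eta}$.

For a morphism to it from any object $F(P,\psi,b)$ of this category, the equations (6) read
$$\phi\circ\kappa=\psi,\qquad\chi\circ\kappa=b/a.$$
The first has a unique solution, which is local, by the first paragraph. The second has a unique solution because $b/a$ is trivial on $Q^{\rm gp}_{\rm tor}$. So $F(Q^{\rm fs},\kappa,a)$ is final, and $F(P,\psi,b)$ is final exactly when $\phi$ is an isomorphism. ∎

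**Remark 4.4.3.** Put $I_e=\{j:f(y_e)\in D_j\}$. If $\vec e:v\to v'$ and $j\notin I_e$, then $j\notin I_v\cup I_{v'}$, and $\mu_{\vec e,j}=0$ by (S1) and (S2). The corresponding relation in (3) is then redundant. So $Q^{\rm gp}$ is the quotient of $\mathbb Z^E\oplus\bigoplus_v\mathbb Z^{I_v}$ by one relation for each edge $e$ and each $j\in I_e$.

The basic monoid of Gross and Siebert is obtained by dividing this lattice by the saturated subgroup generated by the same relations, and then saturating the image of $\mathbb N^E\oplus\bigoplus_v\mathbb N^{I_v}$. This is $Q^{\rm fs}$. They call a log map *basic* when the induced map $Q^{\rm fs}\to\overline M$ is an isomorphism [GS13, Construction 1.16 and Definition 1.20]. Thus fs-basic means basic in their sense, which completes the proof of Theorem B.

To state the count, orient each edge as $\vec e:v\to v'$, write $\mu_{\vec e}=(\mu_{\vec e,j})_{j\in I_e}$, and define
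$$\varrho:\mathbb Z^E\oplus\bigoplus_v\mathbb Z^{I_v}\to\bigoplus_e\mathbb Z^{I_e},\qquad\big((\ell_e),(n_v)\big)\mapsto\big(n_v-n_{v'}+\ell_e\,\mu_{\vec e}\big)_e.$$
The number in [FT22, Equation (5.15)] is $|(\ker\varrho)^\perp/\operatorname{im}\varrho^\vee|$.

**Corollary 4.4.4.** *The number of isomorphism classes of fs-basic lifts of a symplectic log map $(C,\mathbf x,f,\mu)$ is the positive integer*
$$|Q^{\rm gp}_{\rm tor}|=|(\ker\varrho)^\perp/\operatorname{im}\varrho^\vee|.$$

*Proof.* By Theorem 4.4.2, these classes correspond to saturation data. Every character of $Q^{\rm gp}_{\rm tor}$ extends to $Q^{\rm gp}$, since $\mathbb C^\times$ is divisible. So, by Lemma 4.1.4, the saturation data form a torsor under $\operatorname{Hom}(Q^{\rm gp}_{\rm tor},\mathbb C^\times)$, a group of order $|Q^{\rm gp}_{\rm tor}|$.

The presentation in Remark 4.4.3 says that $Q^{\rm gp}=\operatorname{coker}\varrho^\vee$. Since $(\ker\varrho)^\perp$ is the saturation of the sublattice $\operatorname{im}\varrho^\vee$, their quotient is the torsion subgroup of this cokernel. ∎

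**Remark 4.4.5.** By Remark 3.2.4, the contact datum and the saturation datum of an algebraic log map are compatible with isomorphisms of prestable maps. So Theorems A and B also give bijections of isomorphism classes when reparametrizations of $C$ are allowed. Corollary 4.4.4 counts lifts with $(C,\mathbf x,f)$ held fixed. If reparametrizations are allowed there too, the fibre becomes the set of orbits of $\operatorname{Aut}(C,\mathbf x,f,\mu)$ on saturation data, which is again finite and nonempty.
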